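# Categorifying the whole connected domination polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputi, Celoria and Collari proved that the bold homology of a graph categorifies the value at $-1$ of its connected domination polynomial. We construct a functorial, triply graded homology that contains bold homology as a graded piece and categorifies the whole polynomial, together with the ordinary and independent domination polynomials. We extend the functoriality of bold homology to all homomorphisms of complement graphs, and we determine exactly which graded groups occur as bold homology. We also express the überhomology of every graph in terms of its bold homology, and prove a Künneth formula.

## 1. Introduction

Graphs $G=(V,E)$ are finite and simple, and nonempty unless stated otherwise. We put $n=|V|$. For $S\subseteq V$, let $N[S]$ be its closed neighbourhood and let $c(S)$ be the number of components of $G[S]$. The set $S$ is *dominating* if $N[S]=V$. Define
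$$D_G(x,y)=\sum_{S\text{ dominating}}x^{|S|}y^{c(S)} .$$
The coefficient of $y^1$ is the connected domination polynomial $D^c_G(x)$. The specialisation $D_G(x,1)$ is the domination polynomial. The coefficient of $x^ry^r$ counts independent dominating sets of size $r$. Homology has integer coefficients unless stated otherwise.

### Previous results

Celoria [Ce] introduced überhomology $\ddot H$ and its specialisation, the bold homology $\mathbb H$. The main theorem of Caputi, Celoria and Collari [CCC1, Theorem 1.2] states that $\mathbb H$ is functorial for injective graph morphisms and that
$$\chi(\mathbb H(G))=D^c_G(-1).$$

They later identified weight-zero überhomology with a page of a Mayer–Vietoris spectral sequence, with applications to chordal and triangle-free graphs [CCC2]. They also compared it with the double homology of moment-angle complexes [CCC3, LPSS], and Valenzuela Ruiz [VR] completed that comparison. Han [Ha] and Zhang [Zh] realised prescribed total ranks for double homology.

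To my knowledge, $D_G^c(-1)$ remains the only part of $D^c_G$ that has been categorified.

### New results

Write $u\perp v$ if $u$ and $v$ are distinct and non-adjacent. A *cohomomorphism* $f\colon G\to G'$ is a vertex map preserving $\perp$, that is, a homomorphism $\overline G\to\overline{G'}$ of complements. Two cohomomorphisms $f,g$ are *close* if $u\perp v$ implies $f(u)\perp g(v)$.

**Theorem A.** There is a homology theory $\mathcal H^{j,k,r}(G)$ with the following properties.

1. Its graded Euler characteristic is
$$\sum_{j,k,r}(-1)^jq^kt^r\operatorname{rk}\mathcal H^{j,k,r}(G)=D_G(-1-q,\,t).$$
In particular, $\mathcal H^{*,*,1}(G)$ categorifies the entire polynomial $D^c_G(-1-q)$.
2. $\mathcal H^{j,0,1}(G)=\mathbb H^j(G)$.
3. $\mathcal H$ is a contravariant functor for injective cohomomorphisms, and a covariant functor for injective graph morphisms.
4. Over a field, $\mathcal H(G\sqcup G')\cong\mathcal H(G)\otimes\mathcal H(G')$.
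5. There are two connected graphs with the same polynomial $D_G(x,y)$ and the same überhomology, but different $\mathcal H^{*,*,1}$.

The theorem of [CCC1] is recovered at $(k,r)=(0,1)$.

The part $k=0$ has more structure. Define
$$\Delta_r(G)=\{S\subseteq V: S\text{ is not dominating, or }c(S)>r\}.$$
Adding a vertex to a dominating set cannot increase $c$, so $\Delta_r(G)$ is a simplicial complex. Let $G/v$ be the graph obtained from $G-v$ by making the neighbours of $v$ pairwise adjacent.

**Theorem B.**

1. $\mathcal H^{*,0,*}$, and hence $\mathbb H$, is a contravariant functor for *all* cohomomorphisms. Close cohomomorphisms induce the same map.
2. There is a natural isomorphism $\mathbb H^j(G)\cong\widetilde H^{j-2}(\Delta_1(G))$. There is a spectral sequence $\mathcal H^{j,0,r}(G)\Rightarrow\widetilde H^{j-2}(\mathcal N(\overline G))$, where $\mathcal N$ is Lovász's neighbourhood complex.
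3. If $N[v]\ne V$, there is a long exact sequence
$$\cdots\to\mathbb H^{j-1}(G/v)\to\mathbb H^j(G)\to\mathbb H^j(G-v)\to\mathbb H^j(G/v)\to\cdots .$$
4. $\mathcal H^{*,0,*}(G)$ has odd rank. If $G$ is chordal with independence number $\alpha$, it is a single $\mathbb Z$ in degree $j=r=\alpha$.

**Theorem C.** There is a functor $X\mapsto\Gamma_X$, from finite simplicial complexes with at least two vertices to connected graphs and cohomomorphisms, with a natural isomorphism $\mathbb H^j(\Gamma_X)\cong\widetilde H^{j-2}(X)$.

A graded abelian group is the bold homology of a connected graph if and only if one of the following holds:

- it is $\mathbb Z$, concentrated in degree $1$;
- it is finitely generated, zero in degrees $\le1$, and free in degrees $2$ and $3$.

The paper [CCC1] ends with three questions. The third asks whether $\mathbb H$ can be nonzero with zero Euler characteristic. Theorem C answers it: take $X$ to be the disjoint union of a circle and a point.

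The second question asks what the full überhomology of a graph categorifies. In $\ddot H^j_{i,w}$, the index $i$ is the dimension and $w$ is the weight.

**Theorem D.** Let $G$ be connected with $n\ge3$ vertices, of which $u$ are adjacent to all others. Then
$$\ddot H^j_{0,0}=\mathbb H^j,\qquad \ddot H^j_{1,0}\cong\mathbb H^{j-2},\qquad \ddot H^0_{0,1}\cong\ddot H^2_{1,1}\cong\mathbb Z^u,$$
and all other überhomology groups vanish. Hence
$$\sum_{j,i,w}(-1)^jq^it^w\operatorname{rk}\ddot H^j_{i,w}(G)=(1+q)\bigl(D^c_G(-1)+ut\bigr).$$

Thus the other gradings of überhomology cannot replace the theory of Theorem A. Proposition 7 below describes the positive-weight überhomology of every simplicial complex, which also answers the question posed in [CCC3].

The first question of [CCC1] asks for a Künneth theorem for some graph operation, and whether Cartesian products preserve non-vanishing of $\mathbb H$. For $i=1,2$, let $G_i$ have at least four vertices, including a vertex $v_i$ of degree two with non-adjacent neighbours $a_i,b_i$. Form $G_1\#G_2$ by deleting $v_1,v_2$ and identifying $a_1=a_2$ and $b_1=b_2$.

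**Theorem E.**

1. Over a field, $\mathbb H^j(G_1\#G_2)\cong\bigoplus_{p+p'=j+2}\mathbb H^p(G_1)\otimes\mathbb H^{p'}(G_2)$.
2. If $H$ is a Cartesian product of cycles and complete graphs, then for every graph $G$,
$$\dim\mathbb H(G\,\square\,H;\mathbb F_2)\ge\dim\mathbb H(G;\mathbb F_2).$$

I do not settle non-vanishing for the Cartesian product of two arbitrary graphs.

## 2. Cube complexes

Order $V$, and let $e_S\in\Lambda^{|S|}\mathbb Z^V$ be the ordered wedge of the elements of $S$. Write $S+v$ for $S\cup\{v\}$. A functor $F$ from the poset $2^V$ to abelian groups has a *cube complex*
$$\mathsf K^j(F)=\bigoplus_{|S|=j}F(S)\otimes e_S,\qquad d(a\otimes e_S)=\sum_{v\notin S}F(S\subset S+v)(a)\otimes e_v\wedge e_S .$$
Denote its cohomology by $h^j(F)$. The construction is exact in $F$ and, up to canonical isomorphism, independent of the order. By definition,
$$\mathbb H^j(G)=h^j\bigl(S\mapsto H_0(G[S])\bigr).$$

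We use three standard facts.

**(K1)** If for some $v$ all the maps $F(S)\to F(S+v)$ are isomorphisms, then $h^*(F)=0$. Indeed, $\mathsf K(F)$ is then the cone of an isomorphism.

**(K2)** If $0\to F_3\to F_2\to F_1\to F_0\to0$ is exact and $h^*(F_1)=h^*(F_2)=0$, then $h^j(F_0)\cong h^{j+2}(F_3)$. This follows from two long exact sequences.

For an order-convex family $\mathcal A\subseteq2^V$, the *indicator functor* is $\mathbb Z$ on $\mathcal A$, with identity maps, and zero elsewhere. We write $\mathsf K(\mathcal A)$ and $h^j(\mathcal A)$ for its complex and cohomology.

**(K3)** If $L'\subseteq L\subseteq2^V$ are simplicial complexes, then $\mathsf K(L\setminus L')$ is the shifted relative cochain complex, so $h^j(L\setminus L')=H^{j-1}(L,L')$. In particular, $h^j(2^V\setminus L)\cong\widetilde H^{j-2}(L)$ when $V\neq\emptyset$.

Here simplicial complexes contain $\emptyset$ but need not use every element of $V$, and $\widetilde H^{-1}(\{\emptyset\})=\mathbb Z$.

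## 3. The homology theory

The construction is a vertex analogue of the chromatic complex of Helme-Guizon and Rong [HR]. Its definition does not mention domination.

A *state* is a triple $(S,M,T)$ with $T\subseteq M\subseteq S\subseteq V$, where $M$ is a union of components of $G[S]$. We call these components *marked*. The degree of the state is
$$(j,k,r)=(|S|,|T|,c(M)).$$

Let $F_G(S)$ be the free abelian group on the states with first entry $S$. For $S\subseteq S'$, define $F_G(S)\to F_G(S')$ by the following *merging rule*:

> Keep $T$, and replace each marked component by the component containing it. If two marked components land in the same component, the result is $0$.

A composite of maps is injective on a set exactly when each map is injective on the successive images of that set. So the rule respects composition, and $F_G$ is a functor. Its maps preserve $k$ and $r$.

**Definition.** Put $\mathcal C(G)=\mathsf K(F_G)$, and let $\mathcal H^{j,k,r}(G)$ be its cohomology. For other coefficients, tensor $\mathcal C(G)$ with the coefficient ring. For the empty graph the definition gives $\mathbb Z$ in degree $(0,0,0)$.

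A state with $(k,r)=(0,1)$ is a set $S$ with one chosen component. So $\mathcal C^{*,0,1}(G)$ is the bold complex, which proves **A(2)**.

A state of $G\sqcup G'$ is a pair of states, and the merging rule acts separately on the two. Hence $\mathcal C(G\sqcup G')\cong\mathcal C(G)\otimes\mathcal C(G')$, which proves **A(4)**.

The next argument extends the cancellation used for bold homology in [CCC1], whose numerical form is credited there to F. Petrov.

**Proposition 1.** The complex $\mathcal C(G)$ has a quasi-isomorphic subcomplex $\mathcal D(G)$ with
$$\mathcal D^{*,k,r}(G)=\bigoplus_{|T|=k}\mathsf K\bigl(\{S\supseteq T:\ S\text{ dominating},\ c(S)=r\}\bigr).\tag{1}$$

*Proof.* The differential never shrinks $M$, so the states with $M$ dominating span a subcomplex $\mathcal D(G)$. Every state satisfies $S\cap N[M]=M$, so the states of $\mathcal D(G)$ have $S=M$.

If $S$ is dominating and $v\notin S$, then $v$ is adjacent to at least one component of $G[S]$. Thus adding $v$ sends $(S,S,T)$ to $(S+v,S+v,T)$ if $c(S+v)=c(S)$, and to zero otherwise. This gives (1).

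Filter $\mathcal C(G)/\mathcal D(G)$ by $|M|$. The terms of the differential that preserve $M$ are those adding a vertex outside $N[M]$. So the associated graded complex is the direct sum, over pairs $T\subseteq M$ with $M$ non-dominating, of the complexes
$$\mathsf K(\{S:S\cap N[M]=M\}).$$
Each is acyclic by (K1), applied to any $v\notin N[M]$. Hence the quotient is acyclic. ∎

All these complexes are bounded and free, so Proposition 1 holds with any coefficients. It also shows that $\mathcal H^{*,*,0}(G)=0$ for nonempty $G$.

By (1), the graded Euler characteristic is
$$\sum_{S\text{ dominating}}(-1)^{|S|}(1+q)^{|S|}t^{c(S)}=D_G(-1-q,t).$$
This proves **A(1)**. At $t=1$, the equality $\chi(\mathcal C)=\chi(\mathcal D)$ is the induced-subgraph expansion of the domination polynomial due to Kotek, Preen and Tittmann [KPT].

**Remark.** Let $G$ be connected. By (K3), the summand of $\mathcal H^{j,k,1}$ indexed by $T\in\Delta_1(G)$ is $\widetilde H^{j-k-2}(\operatorname{lk}_{\Delta_1(G)}T)$, as in Hochster's formulas for Stanley–Reisner rings. The other summands vanish, except for $T=V$, which lies in degree $j=k=n$.

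So $\mathcal H^{k+1,k,1}$ is free on the facets of $\Delta_1(G)$ of size $k$. For non-complete $G$, these facets are the complements of the inclusion-minimal vertex cuts. The case $k=0$ is the detection of complete graphs in [CCC1].

### Proof of A(5)

Let $Y$ be either a $6$-cycle or two disjoint $3$-cycles, regarded as a one-dimensional complex with vertex set $P$ and edge set $I$. Define $G_Y$ on $P\sqcup I$ as follows: $P$ is a clique, $I$ is independent, and $p\in P$ is adjacent to $e\in I$ exactly when $p\notin e$. This graph is connected, and no vertex is adjacent to all others.

For $\emptyset\ne A\subseteq P$, let $m(A)$ be the number of edges of $Y$ containing $A$. For $B\subseteq I$, the set $A\cup B$ is dominating exactly when $B$ contains these $m(A)$ edges. It then has $1+m(A)$ components. The only dominating set disjoint from $P$ is $I$. Therefore
$$D_{G_Y}(x,y)=x^6y^6+\sum_{\emptyset\neq A\subseteq P}x^{|A|}\,y\,(xy)^{m(A)}(1+x)^{6-m(A)} .$$
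For both choices of $Y$, the function $m$ equals $2$ on singletons, $1$ on six pairs, and $0$ elsewhere. So the two polynomials agree.

The connected dominating sets are the sets $A\cup B$ with $A\notin Y$ and $B$ arbitrary. By (K1), the $T$-summand of (1) with $r=1$ is acyclic unless $T\supseteq I$. In particular $\mathbb H(G_Y)=0$. By Theorem D, proved independently in §7, both graphs have zero überhomology.

For $k=6$ only $T=I$ contributes, and (K3) gives
$$\mathcal H^{j,6,1}(G_Y)\cong\widetilde H^{j-8}(Y).$$
At $j=8$ this is $0$ for one graph and $\mathbb Z$ for the other. ∎

## 4. Functoriality

We have $2^V=\Delta_0(G)\supseteq\Delta_1(G)\supseteq\dots\supseteq\Delta_n(G)$. The difference $\Delta_{r-1}\setminus\Delta_r$ consists of the dominating sets with exactly $r$ components. By (1) and (K3), for $r\ge1$,
$$\mathcal H^{j,0,r}(G)\cong H^{j-1}\bigl(\Delta_{r-1}(G),\Delta_r(G)\bigr),\qquad \mathbb H^j(G)\cong\widetilde H^{j-2}(\Delta_1(G)).\tag{2}$$

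**Lemma 2.** Let $f,g\colon G\to G'$ be close cohomomorphisms, possibly equal. If $S\in\Delta_r(G)$, then $f(S)\cup g(S)\in\Delta_r(G')$.

*Proof.* Put $\phi(A)=f(A)\cup g(A)$. Write $A\perp B$ if $a\perp b$ for all $a\in A$ and $b\in B$. By hypothesis, $A\perp B$ implies $\phi(A)\perp\phi(B)$.

If $S$ is not dominating, choose $v\perp S$. Then $f(v)\perp\phi(S)$, so $\phi(S)$ is not dominating.

Otherwise $G[S]$ has components $C_1,\dots,C_m$ with $m>r$. The sets $\phi(C_i)$ are nonempty and pairwise $\perp$, so $c(\phi(S))\ge m>r$. ∎

**Proof of B(1) and B(2).** By Lemma 2, a cohomomorphism is a simplicial map $\Delta_r(G)\to\Delta_r(G')$ for every $r$. Close cohomomorphisms give contiguous, hence homotopic, maps of the pairs in (2). This proves B(1) and the first assertion of B(2).

A set is non-dominating in $G$ exactly when it has a common neighbour in $\overline G$. Thus $\Delta_n(G)=\mathcal N(\overline G)$; compare [MW]. Filter the cochain complex of $(2^V,\Delta_n)$ by those of the pairs $(2^V,\Delta_r)$. By (2), the first page of the resulting spectral sequence is $\mathcal H^{j,0,r}(G)$. It converges to $H^{j-1}(2^V,\Delta_n)\cong\widetilde H^{j-2}(\mathcal N(\overline G))$. ∎

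**Proof of A(3).** Put
$$\mathcal E(V)=\bigoplus_{T\subseteq V}\mathsf K(\{S:T\subseteq S\subseteq V\}).$$
Let $U_r(G)$ be the subcomplex spanned by the pairs $(S,T)$ with $S\notin\Delta_r(G)$. By (1), $\mathcal D^{*,*,r}(G)=U_r(G)/U_{r-1}(G)$ for $r\geq 1$.

Let $f\colon G\to G'$ be an injective cohomomorphism, and use it to identify $V$ with a subset of $V'$. Define $f^*\colon\mathcal E(V')\to\mathcal E(V)$ by keeping the generators with $S\subseteq V$ and killing the others. This is a chain map that preserves $j$ and $k$, and it is compatible with composition.

By Lemma 2, $f^*U_r(G')\subseteq U_r(G)$ for all $r$. Passing to the quotients gives the contravariant functor. For $k=0$ it agrees with the functor of B(1).

Now let $i\colon G\to G'$ be an injective graph morphism. If $i$ is bijective on vertices, then $i^{-1}$ is a cohomomorphism, and we set $i_*=(i^{-1})^*$. For $r=1$ this sends each connected dominating set to its image. If $i$ is not bijective, set $i_*=0$. A composite of injections is bijective only if both factors are, so this defines a functor. ∎

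The zero maps in the last step are essentially forced. This is the reason for using cohomomorphisms.

**Proposition 3.** Consider any covariant functor structure on $G\mapsto\mathbb H(G)$ for injective morphisms of connected graphs. If $2\le|V(G)|<|V(G')|$, then every injective morphism $G\to G'$ induces zero.

*Proof.* Some edge of $G'$ leaves the image of $V(G)$. So the morphism factors through $G$ with a leaf attached. That graph has zero bold homology: it has at least three vertices, so adding or removing the leaf preserves connected domination, and (K1) applies (see also [CCC1, Proposition 5.2]). ∎

By contrast, the contravariant maps between graphs of different orders are often isomorphisms. Closeness is the elementary step of Dochtermann's $\times$-homotopy [Do], applied to complements, and the usual folding argument applies.

**Corollary 4.** If $u\ne v$ and $N[u]\subseteq N[v]$, then the restriction $\mathcal H^{*,0,*}(G)\to\mathcal H^{*,0,*}(G-v)$ is an isomorphism.

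*Proof.* Since $v\perp b$ implies $u\perp b$, sending $v$ to $u$ and fixing the other vertices is a cohomomorphism $G\to G-v$. It is a left inverse to the inclusion, and the other composite is close to the identity. ∎

The invariance of $\mathbb H$ under graph cones in [CCC1] is a special case.

## 5. A skein sequence

In this section $k=0$, and we omit $T$ from the notation. Fix $v\in V$. Applying the merging rule to the inclusions $(G-v)[S]\subseteq(G/v)[S]$ gives a chain map
$$\varphi\colon\mathcal C^{*,0,*}(G-v)\to\mathcal C^{*,0,*}(G/v).$$
Grade its cone by $\operatorname{Cone}(\varphi)^{j,r}=\mathcal C^{j,0,r}(G-v)\oplus\mathcal C^{j-1,0,r}(G/v)$. The graphs $G-v$, $G/v$ and $G-N[v]$ may be empty.

**Proposition 5.** There is a short exact sequence of complexes
$$0\to\operatorname{Cone}(\varphi)^{j,r}\to\mathcal C^{j,0,r}(G)\to\mathcal C^{j-1,0,r-1}(G-N[v])\to0 .$$

This lifts the case $x=-1$ of the recurrence of Tittmann, Averbouch and Makowsky [TAM] for $\sum_{S\subseteq V}x^{|S|}y^{c(S)}$.

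*Proof.* Order $v$ first. Let $Q$ be spanned by the states in which $\{v\}$ is not a marked component. Every marked component in the image of a state contains a marked component of that state. Hence $Q$ is a subcomplex.

The quotient has as basis the states $(S+v,M+v)$, where $(S,M)$ is a state of $G-N[v]$. Adding a neighbour of $v$ to such a state gives zero or an element of $Q$. So the quotient is the complex of $G-N[v]$, with $j$ and $r$ shifted by one.

The states of $Q$ that omit $v$ are the states of $G-v$. For $S\subseteq V\setminus\{v\}$, the map $C\mapsto C\setminus\{v\}$ is a bijection from the components of $G[S+v]$ other than $\{v\}$ to the components of $(G/v)[S]$. It is compatible with enlarging $S$. So the states of $Q$ that contain $v$ form the complex of $G/v$, with $j$ shifted by one.

Under these identifications, the part of the differential that adds $v$ is $\varphi$. Hence $Q=\operatorname{Cone}(\varphi)$. ∎

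**Proof of B(3).** Take $r=1$. Since $G-N[v]$ is nonempty, its complex in degree $r=0$ is acyclic. So $\mathbb H(G)$ is the cohomology of the cone, and the stated sequence is the long exact sequence of that cone. ∎

**Proof of B(4).** The complex $\mathcal C^{*,0,*}(G)$ has rank $\sum_S2^{c(S)}$, in which only the term $S=\emptyset$ is odd. So its cohomology has odd rank.

A chordal graph has a vertex $v$ whose neighbours form a clique. Then $G/v=G-v$ and $\varphi$ is the identity, so
$$\mathcal H^{j,0,r}(G)\cong\mathcal H^{j-1,0,r-1}(G-N[v]).$$
The graph $G-N[v]$ is chordal with independence number $\alpha-1$. Induction down to the empty graph finishes the proof. ∎

## 6. Proof of Theorem C

Let $P$ be the vertex set of $X$, and let $Q$ be a disjoint copy of its set of nonempty faces. Define $\Gamma_X$ on $P\sqcup Q$ by making $P$ and $Q$ cliques, and joining $p\in P$ to $\sigma\in Q$ exactly when $p\notin\sigma$. This graph is connected because $|P|\ge2$.

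The only relations $\perp$ in $\Gamma_X$ are $p\perp\sigma$ for $p\in\sigma$. So a simplicial map $f$ induces a cohomomorphism by $p\mapsto f(p)$ and $\sigma\mapsto f(\sigma)$. This defines the functor.

**Lemma 6.** $X$ is the subcomplex of $\Delta_1(\Gamma_X)$ induced on $P$, and $\Delta_1(\Gamma_X)$ collapses onto $X$.

The complex $\Delta_1(\Gamma_X)$ is a biclique complex in the sense of Brun and Grinberg [BG], who use such a collapse to prove Dowker's theorem.

*Proof.* Let $A\subseteq P$ and $B\subseteq Q$. There are three cases with $A\cup B\neq\emptyset$.

- If $B=\emptyset$, the set $A$ is connected. It is non-dominating exactly when $A\in X$.
- If $A=\emptyset$, the set $B$ is connected. It is non-dominating exactly when $\bigcap B\neq\emptyset$.
- If both are nonempty, $A\cup B$ is dominating. It is disconnected exactly when $A\subseteq\bigcap B$.

So the faces outside $X$ are the sets $A\cup B$ with $B\ne\emptyset$, $\bigcap B\ne\emptyset$ and $A\subseteq\bigcap B$.

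For each such $B$, choose $p_B\in\bigcap B$. Pair $A\cup B$ with $(A+p_B)\cup B$ whenever $p_B\notin A$. Remove the pairs in order of decreasing $|B|$, and for fixed $B$ in order of decreasing $|A|$. When a pair is removed, its larger member is the only remaining face properly containing its smaller member. So each removal is an elementary collapse. ∎

The inclusion $X\subseteq\Delta_1(\Gamma_X)$ is natural in $X$. With (2), it gives the natural isomorphism $\mathbb H^j(\Gamma_X)\cong\widetilde H^{j-2}(X)$.

We turn to the classification. If $G$ is complete, then $\Delta_1(G)=\{\emptyset\}$, so $\mathbb H(G)$ is $\mathbb Z$ in degree $1$. Otherwise $\Delta_1(G)$ is a finite complex with at least one vertex. Its reduced cohomology is finitely generated, zero in negative degrees, and free in degrees $0$ and $1$. By (2), the stated conditions are necessary.

Conversely, every graded group with these last properties is the reduced cohomology of a finite wedge of spheres $S^i$ ($i\ge0$) and Moore spaces $S^{i-1}\cup_me^i$ ($i\ge2$). Take $X$ to be a triangulation of this wedge, or an edge if the group is zero. Then $\Gamma_X$ has the required bold homology. ∎

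## 7. Überhomology

We recall the definition from [Ce, CCC1]. Let $X$ be a simplicial complex with vertex set $V$, and let $S\subseteq V$ be the set of vertices coloured $1$. A nonempty simplex $\sigma$ has weight $|\sigma\setminus S|$. The horizontal differential $\partial_h$ is the part of the simplicial boundary that deletes vertices of $S$.

The map from colouring $S$ to colouring $S+v$ fixes $\sigma$ if $v\notin\sigma$ and kills it otherwise. The group $\ddot H^j_{i,w}(X)$ is $h^j$ of the functor sending $S$ to the $\partial_h$-homology in dimension $i$ and weight $w$.

For a complex $L$, put
$$HH^j_p(L)=h^j\bigl(S\mapsto\widetilde H_p(L[S])\bigr),$$
where $S$ ranges over subsets of the vertex set of $L$. This is the double homology of the moment-angle complex $\mathcal Z_L$ in bidegree $(p+1-j,2j)$ [LPSS]. Call a nonempty face $\tau\in X$ *central* if $\tau+v\in X$ for every $v\in V$.

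**Proposition 7.** For $w\ge1$,
$$\ddot H^j_{i,w}(X)\cong\bigoplus_{\tau\text{ central},\ |\tau|=w}HH^j_{i-w}(\operatorname{lk}_X\tau).$$

*Proof.* Both $\partial_h$ and the nonzero terms of the cube maps preserve the set $\tau=\sigma\setminus S$. So the whole construction splits as a direct sum over $\tau$.

Fix $\tau$ with $|\tau|=w$. Its summand is zero unless $S\subseteq V\setminus\tau$. For such $S$, it is spanned by the simplices $\rho\cup\tau$ with $\rho\in(\operatorname{lk}\tau)[S]$, including $\rho=\emptyset$. Orient these by listing $\rho$ first. Then $\partial_h$ is the augmented boundary of $\rho$, and the cube maps inside $V\setminus\tau$ are the inclusions.

The contribution of $\tau$ is therefore $h^j$ of the functor $S\mapsto\widetilde H_{i-w}((\operatorname{lk}\tau)[S])$ on $2^{V\setminus\tau}$. If $\tau$ is central, this is $HH^j_{i-w}(\operatorname{lk}\tau)$. Otherwise some $v\in V\setminus\tau$ is not a vertex of the link, and the contribution vanishes by (K1). ∎

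**Proof of Theorem D.** In weight zero, use the exact sequence
$$0\to H_1(G[S])\to C_1(G[S])\to C_0(G[S])\to H_0(G[S])\to0 .$$
The middle functors are sums of indicator functors of families $\{S:S\supseteq\sigma\}$ with $|\sigma|\le2<n$. They are acyclic by (K1). So (K2) gives $\ddot H^{j+2}_{1,0}\cong\mathbb H^j$.

For positive weights, apply Proposition 7. Since $G$ is one-dimensional and $n\ge3$, no edge is central. The central vertices are the $u$ vertices adjacent to all others. The link $L$ of each consists of $n-1\ge2$ isolated points.

The functor $\widetilde H_{-1}(L[S])$ is supported on $S=\emptyset$, so it contributes $\mathbb Z$ in degree $j=0$. In the exact sequence
$$0\to\widetilde H_0(L[S])\to\mathbb Z^S\to\mathbb Z\to\widetilde H_{-1}(L[S])\to0,$$
the middle functors are again acyclic by (K1), applied to each summand. By (K2), $\widetilde H_0$ contributes $\mathbb Z$ in degree $j=2$. This accounts for all the groups, and the Euler characteristic follows. ∎

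Both proofs work over any commutative coefficient ring.

## 8. Proof of Theorem E

### The Künneth formula

Suppose $V(G)=\{a,b\}\sqcup W_1\sqcup W_2$, where $a\perp b$, both $W_i$ are nonempty, and no edge joins $W_1$ to $W_2$. Let $\mathcal P_i$ be the family of sets $U\subseteq W_i$ such that $a$ and $b$ lie in one component of $G[U\cup\{a,b\}]$.

For $S\subseteq V$, put $S_0=S\cap\{a,b\}$ and $S_i=S_0\cup(S\cap W_i)$. Mayer–Vietoris gives an exact sequence of functors
$$0\to Z(S)\to H_0(G[S_0])\to H_0(G[S_1])\oplus H_0(G[S_2])\to H_0(G[S])\to0,$$
where $Z$ is defined as the kernel. Each of the three functors in the middle is independent of $S\cap W_1$ or of $S\cap W_2$. So each is acyclic by (K1).

If $a,b\in S$ and $S\cap W_i\in\mathcal P_i$ for both $i$, then $Z(S)$ is freely generated by $[a]-[b]$. Otherwise $Z(S)=0$. Thus $\mathsf K(Z)$ is $\mathsf K(\mathcal P_1)\otimes\mathsf K(\mathcal P_2)$ with degrees raised by two. By (K2),
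$$\mathbb H^j(G)\cong H^j\bigl(\mathsf K(\mathcal P_1)\otimes\mathsf K(\mathcal P_2)\bigr).\tag{3}$$

Take $G=G_1\#G_2$ and $W_i=V(G_i)\setminus\{v_i,a_i,b_i\}$. Formula (3) also applies to $G_i$, with sides $W_i$ and $\{v_i\}$. The side $\{v_i\}$ contributes $\mathbb Z$ in degree one, so $\mathbb H^p(G_i)\cong h^{p-1}(\mathcal P_i)$.

The same argument works over a field, where the algebraic Künneth theorem applied to (3) gives E(1). ∎

### Cartesian products

We use the Smith–Floyd inequality [Br, Chapter III]. For a simplicial involution $\iota$ of a finite simplicial pair $(Y,Y')$, it states that
$$\dim H^*(Y^\iota,(Y')^\iota;\mathbb F_2)\le\dim H^*(Y,Y';\mathbb F_2).$$

Let $\mathcal U$ be an upward closed family of nonempty subsets of a finite set $W$, and put $b(\mathcal U)=\dim h^*(\mathcal U;\mathbb F_2)$. If an involution $\iota$ of $W$ preserves $\mathcal U$, let $\mathcal U^\iota$ consist of the subsets of $W/\iota$ whose preimage lies in $\mathcal U$.

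The fixed set of $\iota$ in the simplex on $W$ is the simplex spanned by the barycentres of the orbits. So the fixed pair of $(2^W,2^W\setminus\mathcal U)$ is $(2^{W/\iota},2^{W/\iota}\setminus\mathcal U^\iota)$. By (K3),
$$b(\mathcal U)\ge b(\mathcal U^\iota).\tag{4}$$

Let $\operatorname{CD}(\Gamma)$ be the family of connected dominating sets of a graph $\Gamma$. By Proposition 1, $b(\operatorname{CD}(\Gamma))=\dim\mathbb H(\Gamma;\mathbb F_2)$.

An involutive automorphism $\iota$ of $H$ acts on $G\,\square\,H$, with simple quotient graph $G\,\square\,(H/\iota)$. An invariant vertex set $S$ with image $\bar S$ has the following properties.

- $S$ is dominating if and only if $\bar S$ is dominating.
- If $S$ is connected, then $\bar S$ is connected.
- If $\bar S$ is connected and $S$ contains an orbit that is a single vertex or an edge, then $S$ is connected. To see this, lift paths leading to that orbit.

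By associativity of $\square$, it suffices to prove E(2) for $H=K_m$ and $H=C_m$.

**Complete graphs.** Let $m\geq2$ and let $\iota$ be a transposition. Every orbit is a vertex or an edge, so
$$\operatorname{CD}(G\,\square\,K_m)^\iota=\operatorname{CD}(G\,\square\,K_{m-1}).$$
Apply (4) repeatedly.

**Cycles.** Let $P_\ell$ be the path on $\ell$ vertices, and call the copies of $G$ in $G\,\square\,P_\ell$ its *layers*. Let $\mathcal A_\ell$ be the family of connected dominating sets that meet at least one end layer. Let $\mathcal B_\ell$ be the family of those that meet both end layers, and hence every layer.

The quotient of $C_m$ by a reflection is a path $P_\ell$ with $\ell\ge2$. Its two ends correspond to orbits that are vertices or edges. Deleting these two orbits from $C_m$ leaves two interchanged halves, possibly empty, with no edge between them. So a nonempty connected invariant set in $G\,\square\,C_m$ must contain an orbit lying over an end. Hence
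$$\operatorname{CD}(G\,\square\,C_m)^\iota=\mathcal A_\ell .$$

Now let $\iota$ be the reflection of $P_\ell$, for any $\ell\ge2$. An invariant set meeting one end layer meets both. If it is connected, it also contains an orbit over the middle of the path, and such an orbit is a vertex or an edge. Therefore
$$\mathcal A_\ell^\iota=\mathcal B_\ell^\iota=\mathcal B_{\lceil\ell/2\rceil}.$$
Repeated use of (4) gives $b(\operatorname{CD}(G\,\square\,C_m))\ge b(\mathcal B_1)$. Since $\mathcal B_1=\operatorname{CD}(G)$, this proves E(2). ∎
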